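\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{\bf Stability of rotating Bose stars\\ in the Thomas--Fermi regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rotating Bose star is a self-gravitating condensate pierced by a quantized vortex line. Such stars are unstable without self-interaction, while computations have indicated that strong repulsion stabilizes the star of winding number one. We prove this for the Gross--Pitaevskii--Poisson equation in three dimensions. For every sufficiently large mass, the energy minimizer of winding number one is unique up to symmetries and is linearly stable under arbitrary perturbations. It is also orbitally stable under perturbations that respect a half-turn about the axis. The proof builds a coercive conserved form for the linearized flow, using the different behavior of two Schr\"odinger operators in the surface layer of the star.
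\end{abstract}

\section{Introduction}

Models of dark matter made of light bosons predict condensates bound by their own gravity, called Bose stars or boson stars. In the Newtonian regime, with repulsive contact interaction, they obey the Gross--Pitaevskii--Poisson equation
\begin{equation}\label{GPP}
i\psi_t=-\Delta\psi+|\psi|^2\psi-(G*|\psi|^2)\psi,\qquad G(x)=\frac1{4\pi|x|},\quad x\in\R^3 .
\end{equation}
All constants have been scaled out, and the mass $M=\int|\psi|^2$ measures the strength of the repulsion. We put $M=4\pi^2/\eps^2$ and $\psi=u/\eps$, so that
\begin{equation}\label{GPe}
i\eps^2u_t=-\eps^2\Delta u+|u|^2u-(G*|u|^2)u .
\end{equation}
This equation is globally well posed in $H^1(\R^3)$ \cite{C}. It conserves the mass and the energy
$$
E(u)=\eps^2\int|\nabla u|^2+\frac12\int|u|^4-\frac12D(|u|^2),\qquad D(g)=\int \bar g\,(G*g).
$$

Let $(r,\theta,z)$ be cylindrical coordinates. By a {\em rotating star} we mean a minimizer of $E$ among the functions
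$$
U=f(r,z)e^{i\theta}\in H^1(\R^3),\qquad \int|U|^2=4\pi^2 .
$$
Minimizers exist, and after multiplication by a constant phase $f>0$ for $r>0$ (Lemma \ref{TF}). There is $\mu\in\R$ such that
\begin{equation}\label{stat}
-\eps^2\Delta U+(f^2-a)U=0,\qquad a=G*f^2-\mu .
\end{equation}
Inserting $u=e^{i\mu t/\eps^2}(U+W)$ in (\ref{GPe}) and keeping linear terms gives
\begin{equation}\label{lin}
i\eps^2W_t=(-\eps^2\Delta+f^2-a)W+2U(\sigma-G*\sigma),\qquad \sigma=\re(\bar UW).
\end{equation}

Non-rotating stars minimize the energy at fixed mass, so the method of Cazenave \& Lions \cite{CL} applies to them. Rotating stars do not, and their stability has been debated. Sanchis-Gual {\em et al.} \cite{SG} found in relativistic simulations that spinning scalar stars suffer a non-axisymmetric instability. Siemonsen \& East \cite{SE} observed numerically that self-interactions can suppress it. In the Newtonian setting, Dmitriev {\em et al.} \cite{D} gave an analytic argument for instability when the self-interaction is attractive or negligible. They also found numerically that the star of winding number one is stable when the repulsion is strong enough. The recent simulations and linear analysis of Zhou {\em et al.} \cite{Z} describe an instability which turns the ring into two lumps, and find that repulsion lengthens the lifetime. To our knowledge, linear stability has not been proved for any rotating Bose star. We prove the stability predicted in \cite{D}.

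\medskip

{\bf Main Theorem.} {\em There is $\eps_0>0$ such that the following holds for $0<\eps<\eps_0$.
\begin{enumerate}
\item[(i)] The rotating star $U$ is unique up to a constant phase and a translation in $z$.
\item[(ii)] It is linearly stable. Every solution of (\ref{lin}) with $W(0)\in H^1(\R^3)$ satisfies, for all $t\in\R$,
$$
\inf_{\beta\in\R,\ b\in\R^3}\|W(t)-i\beta U-b\cdot\nabla U\|_{H^1}
+\frac{\|W(t)\|_{H^1}}{1+|t|}\leq C_\eps\|W(0)\|_{H^1}.
$$
In particular, the spectrum of the generator of (\ref{lin}) is purely imaginary.
\item[(iii)] For the nonlinear equation (\ref{GPe}), $U$ is orbitally stable in $H^1$, modulo phases and translations in $z$, among solutions with $u(-x_1,-x_2,z)=-u(x_1,x_2,z)$.
\end{enumerate}}

{\bf Remark.} {\em Galilean boosts show that the linear growth in (ii) does occur. The class in (iii) contains the quadrupolar deformations that split a ring into two lumps. We make no claim of nonlinear stability outside this class, and we do not compute $\eps_0$.}

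\medskip

The main idea comes from the work of Gallo \& Pelinovsky \cite{GP} on the Thomas--Fermi limit of a trapped one-dimensional condensate. There, as here, the linearization is built from an amplitude operator $L_+$ and a phase operator $L_-$. In our scaling their inverses have sizes $\eps^{-2/3}$ and $\eps^{-2}$. However, $L_+^{-1}$ is large only in a boundary layer of width $\eps^{2/3}$, and functions of low $L_-$-energy carry little mass in that layer. For this reason $\eps^2L_-^{-1}L_+^{-1}$ remains bounded in \cite{GP}. We prove a version of this fact for quadratic forms, away from the vortex line:
\begin{equation}\label{key}
\Big|\int X\bar Y\Big|\lesssim\eps^{-1}\langle L_+X,X\rangle^{1/2}\langle L_-Y,Y\rangle^{1/2}.
\end{equation}

The dangerous perturbations are those which displace or bend the vortex line. They all belong to one azimuthal harmonic. In that harmonic alone, we add to the energy a multiple $\Omega$ of the conserved quantity $2\re\int X\bar Y$. Our estimate near the vortex line needs $\Omega\gg\eps^{4/3}$, because the core widens to $\eps^{2/3}$ where it meets the surface. Separate bounds on the two inverses would allow only $\Omega\ll\eps^{4/3}$. The estimate (\ref{key}) allows every $\Omega\ll\eps$.

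Three other ingredients have precedents.
\begin{itemize}
\item The translation mode is used as a positive comparison function in the stability proofs for the planar Ginzburg--Landau vortex by Mironescu \cite{M} and del Pino, Felmer \& Kowalczyk \cite{PFK}. For a star this mode changes sign, and we use it only in a thin tube.
\item It is known in physics that passing to a rotating frame can stabilize a trapped vortex; see Fetter \& Svidzinsky \cite{FS}. Without a trap, the energy in a rotating frame is unbounded below. This is why we modify only one harmonic.
\item Pointwise bounds in the Thomas--Fermi layer are known for vortex-free states in a given trap \cite{IM,KS}. The energy splitting used for uniqueness follows Lassoued \& Mironescu \cite{LM}.
\end{itemize}

Section 2 collects estimates on the profile, on $L_\pm$ and on the Newton potential. The Main Theorem is proved in Section 3. Three technical lemmas are proved in the Appendix.

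\paragraph{Notations.} Integrals are taken over $\R^3$ unless indicated otherwise, and $\|\cdot\|$ is the $L^2$ norm. We write $A\lesssim B$ if $A\leq CB$ with $C$ independent of $\eps$ and of the minimizer. Constants $C_\eps$ may depend on $\eps$. The parameter $\eps$ is always sufficiently small, and $o(1)$ refers to $\eps\to0$. We set $s_\pm=\max(\pm s,0)$, $B=\{|x|<\pi\}$, and
$$
\Lambda=\log(1/\eps),\qquad w=|a|+\eps^{2/3},\qquad p=\partial_rf,\qquad q=f/r,\qquad h=p/q .
$$

\section{Preliminaries}

\subsection{The profile of the star}

The limiting density is the Lane--Emden polytrope $\rho_0=(a_0)_+$, where
$$
a_0(x)=\frac{\sin|x|}{|x|}\quad\text{for }|x|\leq\pi,\qquad a_0(x)=\frac{\pi}{|x|}-1\quad\text{for }|x|\geq\pi .
$$
It has mass $4\pi^2$, and $a_0=G*\rho_0-1$.

\begin{lem}\label{TF}
Rotating stars exist. Each can be normalized so that $f>0$ for $r>0$ and $\int zf^2=0$. Then $f\lesssim1$, and as $\eps\to0$ we have $\mu\to1$ and $a\to a_0$ in $W^{1,\infty}(\R^3)$. Moreover,
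\begin{equation}\label{ar}
|\partial_ra|\lesssim\Lambda(r+\eps),
\end{equation}
and for every $\eta>0$,
\begin{equation}\label{decay}
\sup_{|x|\geq\pi+\eta}e^{|x|}f(x)\longrightarrow0 .
\end{equation}
\end{lem}

\begin{proof} See Appendix \ref{A1}. \end{proof}

We use this normalization from now on. Since $a_0$ vanishes transversally on $\partial B$, there is $c>0$ with
\begin{equation}\label{trans}
x\cdot\nabla a\leq-c\quad\text{where }|a|\leq c .
\end{equation}
Equation (\ref{stat}) says that $Lf=0$, where
$$
L=-\eps^2\Delta+V,\qquad V=\frac{\eps^2}{r^2}+f^2-a .
$$
The quadratic form of $L$ is defined for $X\in H^1$ with $X/r\in L^2$. The ground state substitution gives
\begin{equation}\label{ell}
\ell(X):=\int\big(\eps^2|\nabla X|^2+V|X|^2\big)=\eps^2\int f^2|\nabla(X/f)|^2\geq0 .
\end{equation}

\begin{lem}\label{point}
We have $f^2\lesssim a_++\eps^{2/3}$ and $|\nabla q|\leq C_\eps q$ everywhere, and
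$$
f^2\gtrsim w\quad\text{where}\quad a\geq-3\eps^{2/3}\ \text{ and }\ r\sqrt w\geq\eps/2 .
$$
\end{lem}

\begin{proof} See Appendix \ref{A2}. \end{proof}

\subsection{The operators $L_+$ and $L_-$}

On functions of $(r,z)$ we consider
$$
L_-=L+\frac{\eps^2}{r^2},\qquad L_+=L_-+2f^2 .
$$
The next two lemmas together give (\ref{key}).

\begin{lem}\label{gap}
There is $C_0>0$ such that $V+C_0f^2\geq w/2$. Consequently,
\begin{equation}\label{gapest}
\int w|X|^2\lesssim\ell(X)+2\|fX\|^2\leq\langle L_+X,X\rangle .
\end{equation}
\end{lem}

\begin{proof}
If $r\sqrt w\leq\eps/2$, then $V\geq4w-a\geq w$. If $a\leq-\eps^{2/3}$, then $V\geq-a\geq w/2$. At all other points $V\geq-w$, and $f^2\gtrsim w$ by Lemma \ref{point}. The bound (\ref{gapest}) follows from $\ell(X)\geq\int V|X|^2$.
\end{proof}

For $Y=fy$, put
$$
\|Y\|_-^2=\eps^{-2}\langle L_-Y,Y\rangle=\int f^2\Big(|\nabla y|^2+\frac{|y|^2}{r^2}\Big).
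$$

\begin{lem}\label{prod}
If $Y$ is Lipschitz with compact support in $\{r\geq\eps^{2/3}\}$, then
$$
\int\frac{|Y|^2}{a_++\eps^{2/3}}\lesssim\eps^{2/3}\|Y\|_-^2+\|Y\|_{L^2(|x|<4)}\|Y\|_-\lesssim\|Y\|_-^2 .
$$
\end{lem}

\begin{proof}
The second inequality holds because $\|Y\|_{L^2(|x|<4)}\leq4\|Y/r\|$. Let $b=(a+3\eps^{2/3})_+$, which is supported in $\{|x|<4\}$. By Lemma \ref{point}, $b\lesssim f^2$ on the support of $Y$. By (\ref{trans}), $1\lesssim Cb-x\cdot\nabla b$ on $\{b>0\}$ for a large constant $C$. The identity $\int\operatorname{div}(b|y|^2x)=0$ therefore gives
\begin{equation}\label{poin}
\int_{b>0}|y|^2\lesssim\int b\big(|y|^2+|y||\nabla y|\big)\lesssim\|Y\|_{L^2(|x|<4)}\|Y\|_- .
\end{equation}
Since $f^2\lesssim a_++\eps^{2/3}$, this bounds the contribution of $\{b>0\}$.

For the remaining region, take a cutoff $\chi$ equal to $0$ where $a\geq-\eps^{2/3}$ and to $1$ where $a\leq-2\eps^{2/3}$, with $|\nabla\chi|\lesssim\eps^{-2/3}$. We have $V\geq\eps^{2/3}$ on the support of $\chi$ and $f^2\lesssim\eps^{2/3}$ on the support of $\nabla\chi$. Using both expressions in (\ref{ell}), we obtain
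$$
\eps^{2/3}\|\chi Y\|^2\leq\ell(\chi Y)=\eps^2\int f^2|\nabla(\chi y)|^2\lesssim\eps^2\|Y\|_-^2+\eps^{4/3}\int_{b>0}|y|^2 .
$$
Divide by $\eps^{4/3}$ and apply (\ref{poin}).
\end{proof}

\subsection{The Newton potential}

Let $\cM(g)=(\int g,\int xg)\in\mathbb C^4$. Up to these four moments, the repulsion dominates gravity.

\begin{lem}\label{grav}
Let $F=f$, or let $F=f+\tilde f$ with $\tilde f$ the profile of another normalized rotating star for the same $\eps$. Let $g=FX(r,z)e^{ij\theta}$ with $j\in\mathbb Z$ and $X$ in the domain of $\ell$. Then
$$
2D(g)\leq\tfrac23\big(\ell(X)+2\|g\|^2\big)+C|\cM(g)|^2 ,
$$
where $C$ and the required smallness of $\eps$ do not depend on $j$ or $X$.
\end{lem}

\begin{proof}
We first maximize $D(g)/\|g\|^2$ over all $g\in L^2(B)$ with $\cM(g)=0$. The form $D$ is compact on $L^2(B)$, so the maximum $k^{-2}$ is attained. On $B$, a maximizer satisfies $G*g=k^{-2}g+(\text{an affine function})$, hence $-\Delta g=k^2g$. By rotation invariance we can take $g$ to be the spherical Bessel function $\mathsf j_l(k|x|)$ times a spherical harmonic of degree $l$.

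For $l=0,1$, the constraint reads $\mathsf j_{l+1}(k\pi)=0$. For $l\geq2$ the affine function is absent, and $C^1$ matching with the exterior potential $|x|^{-l-1}$ gives $\mathsf j_{l-1}(k\pi)=0$. In all cases $k\pi$ is at least the first positive zero of $\mathsf j_1$, which is $4.49\ldots>\sqrt2\,\pi$. So $k^{-2}<1/2$. As the constraints have finite codimension,
\begin{equation}\label{ball}
D(g)\leq\tfrac35\|g\|^2+C|\cM(g)|^2\qquad\text{for all }g\in L^2(B).
\end{equation}

Now let $g$ be as in the statement, and let $g'$ be its restriction to $\R^3\setminus B$. Split $g'$ at $|x|=\pi+\eta$. H\"older's inequality and (\ref{decay}) give, for each fixed $\eta\in(0,1)$,
$$
\|g'\|_{L^{6/5}}+|\cM(g')|\leq C\eta^{1/3}\|g\|+o(1)\|\sqrt wX\| .
$$
We have $D(g')\lesssim\|g'\|^2_{L^{6/5}}$ by the Hardy--Littlewood--Sobolev inequality, and $\|\sqrt wX\|^2\lesssim\ell(X)+\|g\|^2$ by (\ref{gapest}). Apply (\ref{ball}) to $g-g'$ and use the triangle inequality for $D^{1/2}$. Since $3/5<2/3$, it suffices to take first $\eta$ and then $\eps$ small.
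\end{proof}

\section{Proof of the Main Theorem}

We fix two radii and a frequency:
$$
r_0=\eps^{1/2}\Lambda,\qquad r_1=\eps^{1/2}\Lambda^{-2},\qquad \Omega=\frac{\eps^2}{r_0^2}=\frac{\eps}{\Lambda^2}.
$$

\subsection{A conserved quadratic form}

Equation (\ref{lin}) defines a strongly continuous real-linear group on $H^1$. It conserves
$$
H(W)=\int\big(\eps^2|\nabla W|^2+(f^2-a)|W|^2\big)+2\|\sigma\|^2-2D(\sigma).
$$
Write $W=e^{i\theta}(v_1+iv_2)$ with $v_1,v_2$ real, and expand
$$
v_1=\sum_{j\in\mathbb Z}X_j(r,z)e^{ij\theta},\qquad v_2=i\sum_{j\in\mathbb Z}Y_j(r,z)e^{ij\theta}.
$$
Then $X_{-j}=\bar X_j$, $Y_{-j}=-\bar Y_j$ and $\sigma=fv_1$. We have $H(W)=H_0(X_0,Y_0)+2\sum_{j\geq1}H_j(X_j,Y_j)$, where
\begin{align}\label{Hj}
H_j(X,Y)={}&\ell(X)+\ell(Y)+2\|fX\|^2-2D(fXe^{ij\theta})\nonumber\\
&+\eps^2\int\frac{j^2(|X|^2+|Y|^2)-4j\re(X\bar Y)}{r^2}.
\end{align}
For $j\neq1$, each term is finite when $W\in H^1$. For $j=1$ the singular terms must be grouped, and they add up to $2\eps^2\int|X-Y|^2/r^2$. The axis has zero capacity, so smooth functions with compact support in $\{r>0\}$ are dense in each harmonic.

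The harmonics evolve independently. The first one satisfies $-i\eps^2\partial_t(Y_1,X_1)=\mathcal H_1(X_1,Y_1)$, where $\mathcal H_1$ is the self-adjoint operator of the form $H_1$. Taking the scalar product with $(X_1,Y_1)$ shows that $\re\int X_1\bar Y_1$ is constant in time. Hence
\begin{equation}\label{Q}
\cQ(W)=H(W)+4\Omega\re\int X_1\bar Y_1
\end{equation}
is conserved by (\ref{lin}). The first harmonic contributes $2Q(X_1,Y_1)$ to $\cQ$, where
$$
Q(X,Y)=\langle L_+X,X\rangle-2D(fXe^{i\theta})+\langle L_-Y,Y\rangle-2\re\int K X\bar Y,
\qquad K=\frac{2\eps^2}{r^2}-\Omega .
$$

\subsection{The translation mode}

Differentiation of $Lf=0$ in $r$, and a direct computation of $L(f/r)$, give
\begin{equation}\label{pq}
L_+p=\Big(\frac{2\eps^2}{r^2}+r\partial_ra\Big)q,\qquad L_-q=\frac{2\eps^2}{r^2}\,p .
\end{equation}
The function $p$ changes sign. We need to know where it is positive and how negative it can be.

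\begin{lem}\label{sign}
The function $h=p/q$ satisfies
\begin{enumerate}
\item[(a)] $h>0$ for $0<r<3r_1$;
\item[(b)] $h\geq-r^2/r_1^2$ everywhere;
\item[(c)] $h\geq-\eps^{-3/4}\,r(r+\eps^{1/2})$ where $a\geq0$ and $r\geq r_1$.
\end{enumerate}
\end{lem}

\begin{proof} See Appendix \ref{A3}. \end{proof}

\begin{lem}\label{hardy}
If $X$ is Lipschitz with compact support in $\{0<r\leq2r_1\}$, then
$$
\langle L_+X,X\rangle\geq\int\Big(\frac{2\eps^2}{r^2}-\frac\Omega4\Big)\frac{|X|^2}{\min(h,1)} .
$$
\end{lem}

\begin{proof}
The function $Z=\min(p,q)=q\min(h,1)$ is positive for $0<r<3r_1$. In this tube, (\ref{ar}) gives $|r\partial_ra|\lesssim\Lambda r_1^2=\Omega/\Lambda$. On the set $\{p>q\}$, (\ref{pq}) gives $L_+q\geq2\eps^2q/r^2$. By (\ref{pq}) and Kato's inequality,
$$
L_+Z\geq\Big(\frac{2\eps^2}{r^2}-\frac\Omega4\Big)q
$$
in the weak sense in the tube. Test this with $|X|^2/Z$ and use $\nabla Z\cdot\nabla(|X|^2/Z)\leq|\nabla X|^2$.
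\end{proof}

\subsection{Positivity in the first harmonic}

\begin{theo}\label{first}
Let $(X,Y)\neq0$ be the first harmonic of a function in $H^1$. If $\cM(fXe^{i\theta})=0$, then $Q(X,Y)>0$.
\end{theo}

\begin{proof}
We first take $X,Y$ smooth with compact support in $\{r>0\}$, without the constraint, and abbreviate $\cM=\cM(fXe^{i\theta})$.

\paragraph{The amplitude.} Let $\vartheta(r)$ be continuous, equal to $r/(2r_0)$ on $[0,r_1]$, affine on $[r_1,2r_1]$, and equal to $\pi/2$ for $r\geq2r_1$. Put
$$
X^{\rm in}=X\cos\vartheta,\qquad X^{\rm out}=X\sin\vartheta,\qquad \cX^2=\langle L_+X^{\rm out},X^{\rm out}\rangle .
$$
For $r\geq r_1$ we have $\sin\vartheta\gtrsim\Lambda^{-3}$. Lemma \ref{gap} thus gives
\begin{equation}\label{Xb}
\|\sqrt wX^{\rm out}\|\lesssim\cX,\qquad\|X^{\rm out}\|\lesssim\eps^{-1/3}\cX,\qquad\|X\|_{L^2(r>r_1)}\lesssim\Lambda^3\eps^{-1/3}\cX .
\end{equation}
The IMS localization formula reads
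$$
\langle L_+X,X\rangle=\langle L_+X^{\rm in},X^{\rm in}\rangle+\cX^2-\eps^2\int(\vartheta')^2|X|^2 .
$$
For $r_1<r<2r_1$ we have $\eps^2(\vartheta')^2\lesssim\eps\Lambda^4$. By (\ref{Xb}), this region contributes $O(\eps^{1/3}\Lambda^{10})\cX^2$ to the last term. For $r<r_1$ we have $\eps^2(\vartheta')^2=\Omega/4$, $K>0$, and
$$
\Big(\frac{2\eps^2}{r^2}-\frac\Omega4\Big)\cos^2\vartheta\geq\frac{2\eps^2}{r^2}-\frac{3\Omega}4=K+\frac\Omega4 .
$$
Since $1/\min(h,1)$ is at least $1$ and at least $1/h$, Lemma \ref{hardy} yields
\begin{equation}\label{amp}
\langle L_+X,X\rangle\geq(1-o(1))\cX^2+\int_{r<r_1}\frac Kh|X|^2 .
\end{equation}

\paragraph{The gravitational term.} The function $g=f(X-X^{\rm out})e^{i\theta}$ is supported in $\{r\leq2r_1\}$ and satisfies $r|g|\lesssim r_0f|X^{\rm out}|$. Its potential $\phi=G*g$ is proportional to $e^{i\theta}$, so $\|\phi/r\|^2\leq\|\nabla\phi\|^2=D(g)$. As $D(g)\leq\|rg\|\|\phi/r\|$, we get
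$$
D(g)\leq\|rg\|^2\lesssim r_0^2\cX^2 .
$$
Also $|\cM(g)|\lesssim\int r|g|\lesssim r_0\|X^{\rm out}\|=o(1)\cX$. Lemma \ref{grav} applied to $X^{\rm out}$ now gives
\begin{equation}\label{gr}
2D(fXe^{i\theta})\leq\tfrac34\cX^2+C|\cM|^2 .
\end{equation}

\paragraph{The phase.} Let $\zeta=(1+r^2/(2r_0^2))^{-1}$. Then
$$
1-\zeta^2+r\zeta'=(1-\zeta)^2,\qquad \frac{2\eps^2\zeta}{r^2}\geq K .
$$
With $Y=fy$, set
$$
\cY^2=\eps^2\int f^2\Big(|\partial_zy|^2+\Big|\partial_ry+\frac{\zeta y}r\Big|^2+(1-\zeta)^2\frac{|y|^2}{r^2}\Big).
$$
Expand the square and integrate by parts in $r$, using $r\partial_r(f^2)=2hf^2$. This gives
\begin{equation}\label{phase}
\langle L_-Y,Y\rangle=\cY^2+2\eps^2\int\frac{\zeta h}{r^2}|Y|^2 .
\end{equation}

We now combine (\ref{amp}), (\ref{gr}) and (\ref{phase}). On $\{r<r_1\}$ we have $h>0$, and the terms other than $\cX^2$, $\cY^2$ and $|\cM|^2$ are bounded below by
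$$
\int_{r<r_1}K\Big(\frac{|X|^2}h+h|Y|^2-2\re(X\bar Y)\Big)\geq0 .
$$
Therefore
\begin{equation}\label{split}
Q(X,Y)+C|\cM|^2\geq\tfrac15\cX^2+\cY^2-2(I_1+I_2+I_3),
\end{equation}
where
$$
I_1=\int_{r_1<r<r_0}|KXY|,\qquad I_2=\int_{r>r_0}|KXY|,\qquad I_3=\eps^2\int_{r>r_1}\frac{\zeta h_-}{r^2}|Y|^2 .
$$
Let $\chi$ be a smooth cutoff equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$, and put $Y^{(k)}=\chi(r/r_k)Y$ for $k=0,1$. Both functions are supported in $\{r\geq\eps^{2/3}\}$. We have $1-\zeta\gtrsim1$ for $r\geq r_0/2$, and $1-\zeta\gtrsim\Lambda^{-6}$ for $r\geq r_1/2$. Hence
\begin{equation}\label{Yb}
\eps\|Y^{(0)}\|_-\lesssim\cY,\qquad\eps\|Y^{(1)}\|_-\lesssim\Lambda^6\cY .
\end{equation}

\paragraph{Estimate of $I_1$.} Here $|K|\leq2\eps^2/(r_1r)$. By (\ref{Xb}) and (\ref{Yb}),
$$
I_1\lesssim\frac{\eps^2}{r_1}\|X\|_{L^2(r>r_1)}\|Y^{(1)}\|_-\lesssim\eps^{1/6}\Lambda^{11}\cX\cY .
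$$

\paragraph{Estimate of $I_2$.} This is the step that requires (\ref{key}). Here $|K|\leq\Omega$ and $X=X^{\rm out}$. By (\ref{Xb}), Lemma \ref{prod} and (\ref{Yb}),
$$
I_2\leq\Omega\,\|\sqrt wX^{\rm out}\|\,\|Y^{(0)}/\sqrt w\|\lesssim\frac\Omega\eps\,\cX\cY=\Lambda^{-2}\cX\cY .
$$

\paragraph{Estimate of $I_3$.} Where $a\geq0$, Lemma \ref{sign}(c) gives $\zeta h_-\lesssim\eps^{-3/4}r_0^2=\eps^{1/4}\Lambda^2$. By (\ref{Yb}), this region contributes $O(\eps^{1/4}\Lambda^{14})\cY^2$.

Where $a<0$, we use Lemma \ref{sign}(b) and apply Lemma \ref{prod} to $\tilde Y=\zeta^{1/2}Y^{(1)}$. Since $|\nabla\zeta^{1/2}|\leq1/r$ and $\zeta\leq2r_0^2/r^2$, we have $\|\tilde Y\|_-\lesssim\|Y^{(1)}\|_-$ and $\|\tilde Y\|\lesssim r_0\|Y^{(1)}\|_-$. This region contributes at most
$$
\frac{\eps^2}{r_1^2}\int_{a<0}|\tilde Y|^2\lesssim\frac{\eps^{2/3}(\eps^{2/3}+r_0)}{r_1^2}\,\eps^2\|Y^{(1)}\|_-^2\lesssim\eps^{1/6}\Lambda^{17}\cY^2 .
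$$

All three errors are $o(1)(\cX^2+\cY^2)$, so (\ref{split}) implies
$$
Q(X,Y)+C|\cM|^2\geq\frac16(\cX^2+\cY^2)\geq\frac{\eps^2}6\int\frac{\sin^2\vartheta\,|X|^2+(1-\zeta)^2|Y|^2}{r^2}.
$$
The weights in the last integral are bounded, and they are positive for $r>0$. The inequality between the first and last expressions therefore extends by density to the first harmonic of any $H^1$ function. The theorem follows.
\end{proof}

\subsection{Coercivity, stability and uniqueness}

Let $\Sigma$ be the space of $W\in H^1$ such that $\cM(\sigma)=0$ and $\im\int\bar UW=0$.

\begin{lem}\label{coer}
There are $c_\eps,C_\eps>0$ such that, for all $W\in H^1$,
\begin{equation}\label{co}
c_\eps\|W\|_{H^1}^2\leq\cQ(W)+C_\eps|\cM(\sigma)|^2+C_\eps\Big(\im\int\bar UW\Big)^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $W\in\Sigma$. Then $\cM(fX_je^{ij\theta})=0$ for every $j$. For $j=0$ and for $j\geq2$, the last integral in (\ref{Hj}) is nonnegative. By Lemma \ref{grav}, the other terms add up to at least
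$$
\tfrac13\big(\ell(X_j)+2\|fX_j\|^2\big)+\ell(Y_j).
$$
So $H_j\geq0$, and equality forces $X_j=0$. For $j\geq2$, the last integral in (\ref{Hj}) then forces $Y_j=0$. For $j=0$, (\ref{ell}) shows that $Y_0$ is a multiple of $f$, and this multiple vanishes because $W\in\Sigma$. Together with Theorem \ref{first}, this shows that $\cQ>0$ on $\Sigma\setminus\{0\}$.

Next, $|4\re\int X_1\bar Y_1|\leq\|W\|^2$ and $\Omega<\mu$. Hence
$$
\eps^2\|\nabla W\|^2+\mu\|W\|^2+4\Omega\re\int X_1\bar Y_1
$$
is the square of an equivalent norm on $H^1$. The rest of $\cQ$ is weakly continuous, because $f$ decays exponentially and $G*f^2$ vanishes at infinity. Suppose that $W_n\in\Sigma$ have unit norm and $\cQ(W_n)\to0$. Any weak limit has $\cQ\leq0$ and so is zero. Then the weakly continuous part tends to zero, and so does the norm of $W_n$, a contradiction. Thus $\cQ$ is coercive on $\Sigma$. As $\Sigma$ has finite codimension, (\ref{co}) follows.
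\end{proof}

\paragraph{Proof of (ii).} The functions
$$
iU,\qquad\partial_kU,\qquad ix_kU-2t\,\partial_kU\qquad(k=1,2,3)
$$
solve (\ref{lin}), and $\im\int\bar WW'$ is constant for any two solutions $W,W'$. It follows that $\int\sigma$ is constant and that $\int x\sigma$ is an affine function of $t$, with coefficients bounded by $C_\eps\|W(0)\|$.

For the solutions $\partial_kU$ and $ix_kU-2t\partial_kU$, the moment $\int x\sigma$ equals $-2\pi^2e_k$ and $4\pi^2te_k$ respectively. Subtracting from $W$ a combination of them, with coefficients bounded by $C_\eps\|W(0)\|$, we obtain a solution $\tilde W$ for which $\int x\sigma\equiv0$. Let
$$
\beta(t)=\frac1{4\pi^2}\im\int\bar U\tilde W(t).
$$
Adding a real multiple of $iU$ changes neither $\cQ$ nor $\sigma$. So (\ref{co}) and the conservation of $\cQ$ and $\int\sigma$ give
$$
\|\tilde W(t)-i\beta(t)U\|_{H^1}\leq C_\eps\|W(0)\|_{H^1}.
$$
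The right side of (\ref{lin}) vanishes on $iU$, so $|\beta'(t)|\leq C_\eps\|W(0)\|_{H^1}$ as well. This proves the inequality in (ii). The statement on the spectrum holds for the generator of any group of polynomial growth. \qed

\paragraph{Proof of (iii).} The symmetry is preserved by (\ref{GPe}). A perturbation $W$ with this symmetry contains only even $j$. Hence $\cQ(W)=H(W)$ and $\int x_1\sigma=\int x_2\sigma=0$. We follow the Lyapunov argument of Weinstein \cite{W}.

As long as $u(t)$ is close to the orbit of $U$, we can choose a phase and a vertical translation after which $u=U+W$ with $\im\int\bar UW=\int z\sigma=0$. This follows from the implicit function theorem, since these two functionals take the values $(4\pi^2,0)$ on $iU$ and $(0,-2\pi^2)$ on $\partial_zU$. Moreover,
\begin{gather*}
2\int\sigma=\|u\|^2-\|U\|^2-\|W\|^2,\\
E(u)-E(U)+\mu\big(\|u\|^2-\|U\|^2\big)=H(W)+O(\|W\|_{H^1}^3).
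\end{gather*}
If $\|u(0)-U\|_{H^1}\leq\delta\leq1$, the conservation laws and (\ref{co}) give $\|W\|^2_{H^1}\leq C_\eps(\delta+\|W\|^3_{H^1})$. For small $\delta$, a continuity argument yields $\|W(t)\|_{H^1}^2\leq2C_\eps\delta$ for all $t$. \qed

\paragraph{Proof of (i).} Let $f$ and $\tilde f$ be the profiles of two normalized rotating stars. Put $X=\tilde f-f$ and $g=\tilde f^2-f^2=(f+\tilde f)X$. Then $\cM(g)=0$. Expanding the energy and using $Lf=0$ and Lemma \ref{grav}, we find
$$
0=E(\tilde fe^{i\theta})-E(fe^{i\theta})=\ell(X)+\tfrac12\|g\|^2-\tfrac12D(g)\geq\tfrac56\ell(X)+\tfrac16\|g\|^2 .
$$
Hence $\tilde f=f$. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{TF}}\label{A1}

Let $I_\eps$ be the infimum of the energy in the definition of a rotating star. Since $D(g)\lesssim\|g\|_{L^1}^{4/3}\|g\|^{2/3}$, it is finite, and minimizing sequences $u_n$ are bounded in $H^1$. Dilating a test function shows that $I_\eps<0$.

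It follows that $u_n$ does not tend to zero in $L^{12/5}$. By the vanishing lemma of Lions \cite{L}, some unit balls carry a fixed amount of its mass. As $|u_n|$ is axisymmetric, these balls stay at bounded distance from the axis. After vertical translations, a subsequence has a weak limit of mass $4\pi^2\tau$ with $0<\tau\leq1$.

If $u$ has winding number one and mass $4\pi^2s$ with $0<s\leq1$, then $I_\eps\leq E(s^{-1/2}u)\leq s^{-2}E(u)$. The Brezis--Lieb splitting of the energy therefore gives
$$
I_\eps\geq\big(\tau^2+(1-\tau)^2\big)I_\eps .
$$
Thus $\tau=1$, and the limit is a minimizer. It is a smooth $H^2$ solution of (\ref{stat}). The function $|f|e^{i\theta}$ is also a minimizer, so $|f|>0$ for $r>0$ by the strong maximum principle. Equality of the energies then shows that the phase of $f$ is constant.

We use the following known result \cite{L,R,LY}. Among nonnegative densities of mass $4\pi^2$, the functional $\frac12\|\rho\|^2-\frac12D(\rho)$ is minimized exactly by the translates of $\rho_0$, and every minimizing sequence converges to $\rho_0$ in $L^1\cap L^2$ after translations.

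Approximate $\sqrt{\rho_0}$ in $L^2\cap L^4$ by smooth axisymmetric functions vanishing near the axis. This shows that $I_\eps$ tends to the minimum of that functional. Hence $\eps\|\nabla U\|\to0$, and translates of $f^2$ converge to $\rho_0$. By axisymmetry, only vertical translations are needed. Multiplying (\ref{stat}) by $\bar U$ gives
$$
4\pi^2\mu\longrightarrow D(\rho_0)-\|\rho_0\|^2=4\pi^2 .
$$
So $\mu\to1$ and $a\to a_0$ uniformly. At a maximum point of $f$ we have $V\leq0$, whence $f^2\leq\sup a\lesssim1$. Thus $f^2\to\rho_0$ in every $L^s$ with $1\leq s<\infty$, and $\nabla a\to\nabla a_0$ uniformly.

The gradient of the Newton potential of a density in $L^1\cap L^\infty$ is bounded and log-Lipschitz. The horizontal gradient of $a$ vanishes on the axis. These two facts give (\ref{ar}).

For $|x|\geq\pi+\eta/2$ we have $a\leq-c_\eta^2<0$, so $\eps^2\Delta f\geq c_\eta^2f$ in the weak sense, by Kato's inequality. Comparison with $C\exp(-c_\eta(|x|-\pi-\eta/2)/\eps)$ proves (\ref{decay}). In particular $\int zf^2\to0$. The normalization $\int zf^2=0$ thus requires a further translation of size $o(1)$, which preserves all the statements. \qed

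\subsection{Proof of Lemma \ref{point}}\label{A2}

Fix a point $x_*$ and let $d=\eps^{2/3}$. On the ball $|x-x_*|<d$ we have $a\leq A:=a_+(x_*)+Cd$, and hence $\eps^2\Delta f\geq f(f^2-A)$ in the weak sense. The function
$$
\sqrt A+\frac{3\eps d}{d^2-|x-x_*|^2}
$$
satisfies the opposite inequality and is infinite on the boundary. The nonlinearity is increasing above $\sqrt A$, so the maximum principle gives $f(x_*)\leq\sqrt A+3\eps^{1/3}$. This is the upper bound.

The function $q$ is locally bounded, since $U$ is smooth and vanishes on the axis. It solves
\begin{equation}\label{five}
\eps^2\Big(\partial_r^2+\frac3r\partial_r+\partial_z^2\Big)q=(f^2-a)q .
\end{equation}
This is a Schr\"odinger equation in $\R^4\times\R$ with bounded potential, for which the axis is removable. Harnack's inequality and interior estimates give $q>0$ and $|\nabla q|\leq C_\eps q$.

For the lower bound, suppose that $a(x_*)\geq-3\eps^{2/3}$ and $r(x_*)\geq d/2$, where now $w_*=w(x_*)$ and $d=\eps/\sqrt{w_*}\leq\eps^{2/3}$. There is a ball $B'$ of radius $10d$, at distance $O(d)$ from $x_*$, on which
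$$
r\geq10d\qquad\text{and}\qquad a\geq w_*/2 .
$$
Indeed, if $a(x_*)\geq C_1\eps^{2/3}$ with $C_1$ large, its center is obtained by moving $x_*$ a distance $20d$ away from the axis. Otherwise $d$ and $w_*$ are comparable to $\eps^{2/3}$. In that case we first move towards the origin by a large multiple of $d$, which raises $a$ by (\ref{trans}), and then move $20d$ away from the axis.

Test $\ell\geq0$ with the first Dirichlet eigenfunction of $B'$. This gives
$$
\sup_{B'}f^2\geq\frac{w_*}2-\frac{(\pi^2+1)\eps^2}{100d^2}\geq\frac{w_*}3 .
$$
By the upper bound, $|f^2-a|\lesssim w_*=\eps^2/d^2$ within distance $O(d)$ of $x_*$. Harnack's inequality for (\ref{five}) at scale $d$ therefore gives $q(x_*)\gtrsim\sup_{B'}q$. Since $r\lesssim r(x_*)$ on $B'$, we conclude that $f(x_*)^2\gtrsim w_*$. \qed

\subsection{Proof of Lemma \ref{sign}}\label{A3}

We use the following comparison principle. Let $Z$ be smooth for $r>0$, nonnegative in some tube $\{r\leq r_*\}$ with $r_*>0$, and of class $H^1$ outside this tube. If $(L_++b)Z\geq0$ with a bounded function $b\geq0$, then $Z\geq0$. To see this, test with $Z_-$ and use (\ref{ell}).

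The principle applies to both functions $Z$ constructed below. They satisfy $Z\geq p$, and $p>0$ in a tube because $h\geq1-C_\eps r$ by Lemma \ref{point}. The $H^1$ condition follows from $U\in H^2$, (\ref{decay}) and $|\nabla q|\leq C_\eps q$.

\paragraph{Proof of (a) and (b).} Let $g_0$ be smooth and nondecreasing, with $g_0=0$ on $[0,1]$, $g_0(s)\leq s$, and $g_0(s)=s$ for $s\geq2$. Put $g=\kappa g_0$ with a small fixed $\kappa\in(0,1)$. Then
$$
\Gamma(s):=\frac2{s^3}-\Big(g''+\frac{g'}s-\frac g{s^2}\Big)+2gg'\gtrsim1+s .
$$
Indeed, $\Gamma\geq\frac14-C\kappa$ for $s\leq2$, and $\Gamma\geq2\kappa^2s$ for $s\geq2$.

Let $R=3r_1$, $P(r)=R^{-1}g(r/R)$ and $Z=p+Pf$. From $Lf=0$ we obtain
$$
L_+(Pf)=-\eps^2\Big(P''+\frac{P'}r-\frac P{r^2}\Big)f+2Pf^3-2\eps^2P'p .
$$
Together with (\ref{pq}), this gives
$$
(L_++2\eps^2P')Z=\Big(\frac{\eps^2}{R^3}\Gamma(r/R)+\partial_ra+2Pf^2\Big)f .
$$
By (\ref{ar}), $|\partial_ra|\lesssim\Lambda R(1+r/R)$, and $\Lambda R^4=o(\eps^2)$. So the right side is positive. The comparison principle and the strong maximum principle give $Z>0$, that is, $h>-rP$. This proves (a) and (b).

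\paragraph{Proof of (c).} Fix $\nu=\min(1/5,2/C_0)$, with $C_0$ from Lemma \ref{gap}. Let $m=(r^2+\eps)^{1/2}$ and $\xi=mf^{1-\nu}$. Using $Lf=0$, $|\nabla m|\leq1$ and $\Delta m\leq2/m$, we find
\begin{align*}
\frac{L_+\xi}\xi&\geq\nu V+2f^2+(1-\nu)\eps^2\Big(\nu\frac{|\nabla f|^2}{f^2}-\frac{2|\nabla f|}{mf}\Big)-\frac{2\eps^2}{m^2}\\
&\geq\frac\nu2w-\Big(2+\frac1\nu\Big)\eps\ \geq\ \frac\nu4\eps^{2/3}.
\end{align*}
By (\ref{pq}), (\ref{ar}) and $f\lesssim1$, we have $L_+p\geq-C\Lambda\xi$. The comparison principle applied to $Z=p+C'\Lambda\eps^{-2/3}\xi$, with $C'$ large, gives
$$
h\geq-C'\Lambda\eps^{-2/3}\,r\,m\,f^{-\nu}.
$$
Where $a\geq0$ and $r\geq r_1$, Lemma \ref{point} gives $f\gtrsim\eps^{1/3}$. Since $\frac23+\frac1{15}<\frac34$, statement (c) follows. \qed

\end{document}
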